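# Unitary Designs at Optimal Depth with Sparse Long-range Entangling Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The depth at which a random circuit forms an approximate unitary design depends on where its gates are placed. Several layouts reach logarithmic depth, but the best possible prefactor has remained open, even for second moments. We determine it for circuits of independent Haar-random two-qubit gates and show that the sparse power-of-two (PWR2) coupling graph attains it. For fixed order $t\ge2$ and fixed small error $\varepsilon$, the minimal depth of a $t$-design on $n$ qubits is $\log_{5/2}(n/\varepsilon)$ in relative error and $\log_{5/2}(\sqrt n/\varepsilon)$ in diamond norm, each up to an additive $O(t\log t)$. The lower bounds hold for every layout, so all-to-all connectivity saves at most a number of layers independent of $n$. We also prove that one full PWR2 block contracts the nontrivial $t$-th moments by a factor $O_t(n^{-1.32})$, a quantity previously computed for $t=2$ and $n\le16$.

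## I. Introduction

Random quantum circuits are a standard model for scrambling and for randomly initialized variational algorithms. Their moments govern the concentration of cost functions, so the depth at which they approach a unitary design is a basic property of a circuit geometry [1,2].

Neutral atoms and trapped ions make this geometry a matter of choice. The power-of-two (PWR2) graph is a natural candidate, since it spreads information quickly with only $O(\log n)$ couplings per qubit [3,4]. Lösl, Deger and Daley [5] recently studied it as a variational resource. They found numerically, for $n\le16$, that a block of random gates on this graph contracts second moments more strongly than a nearest-neighbor (NN) block. Their calculation leaves open the behavior at large $n$, at higher moments, and relative to all-to-all (A2A) connectivity.

The scaling of the design depth does not separate these geometries. The linear bound for NN circuits [6] was reduced to $O(\log n)$ by gluing small designs [7,8]. Following the constant spectral gap of Ref. [9], Li [10] showed that the NN brickwork itself forms a relative-error $t$-design at depth $\Theta(t+\log(n/\varepsilon))$. Structured gate distributions can go below logarithmic depth [11], but independent Haar-random gates cannot [12]. For such gates, any benefit of connectivity lies in the prefactor.

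Dalzell, Hunter-Jones and Brandão [12] computed this prefactor in two cases for anticoncentration, which is weaker than the 2-design property. The NN ring needs $2.24\,n\ln n$ gates and uniformly random pairs need $0.83\,n\ln n$, while their lower bound for general layouts is $0.31\,n\ln n$. They asked which layout is fastest. Belkin, Allen and Clark [13] studied the same question for 2-designs numerically, on up to 50 qubits.

In this work we answer both questions asymptotically. The optimal gate count is
$$\frac{n\ln n}{2\ln(5/2)}+O(n)\approx0.55\,n\ln n .$$
The same leading term suffices for a relative-error design of any fixed order, and half of it is necessary and sufficient in depth for the diamond norm. An explicit layout on the PWR2 graph attains these values.

Section II defines the circuits and states the bounds. Section III applies the analysis to the block of Ref. [5], to anticoncentration and to local cost functions. Section IV discusses the limitations. The proofs are in the appendices.

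## II. Structured long-range random circuits

The PWR2 graph joins two sites of an $n$-site ring when their distance is a power of two. A *layout* of depth $D$ is a sequence of $D$ matchings. Each matched pair receives an independent Haar-random gate, and there are no ancillas. The layout may itself be random, independently of the gates.

The $t$-th moment operator of a circuit is the channel
$$M(X)=\mathbb E\,U^{\otimes t}XU^{\dagger\otimes t}.$$
We use one symbol for a circuit and its moment operator. The Hilbert–Schmidt adjoint $M^\dagger$ belongs to the reversed layout. The Haar moment operator $H$ is an orthogonal projector, and $MH=HM=H$.

Our layout is built in three steps.

1. The *seed* $V_0$ is an NN brickwork of depth $b=O(t\log t)$ on $m=O(t\log t)$ consecutive qubits, with $m$ a power of two.
2. The *butterfly* $V_k$ acts on $m2^k$ qubits and is defined by
$$V_{j+1}=L_j\,(V_j\otimes V_j).\tag{1}$$
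The layer $L_j$ joins corresponding sites of two adjacent intervals, at distance $m2^j$. This is the hypercube wiring also used for scrambling in Ref. [4].
3. The ring is cut into *cells* of $\ell=m2^k$ qubits, and $V_k$ is run $R$ times on each. A final *link layer*, at distance $\ell/2$, joins the last $\ell/2$ qubits of each cell to the first $\ell/2$ qubits of the next, along an open chain.

We call this circuit $A$. Its depth is at most $R(b+k)+1$, and each layer uses one distance class of the PWR2 graph. For relative error we use $A^\dagger A$, that is, $A$ followed by the reversed layout with fresh gates.

### A. Structural Characterization

#### 1. Optimal design depth

We use three measures of convergence. The contraction factor is $\lambda=\|M-H\|$, the operator norm for the Hilbert–Schmidt inner product. The additive error is $\varepsilon_{\rm add}=\|M-H\|_\diamond$. The relative error $\varepsilon_{\rm rel}$ is the least $\varepsilon$ for which $(1+\varepsilon)H-M$ and $M-(1-\varepsilon)H$ are completely positive.

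For either error, let $D_{\rm A2A}$ be the least depth at which some layout reaches error $\varepsilon$. Let $D_{\rm PWR2}$ be the same minimum over fixed layouts on the PWR2 graph. Set
$$\Lambda=\begin{cases}\log_{5/2}(n/\varepsilon)&\text{for relative error,}\\ \log_{5/2}(\sqrt n/\varepsilon)&\text{for additive error.}\end{cases}$$

**Main result.** *There are absolute constants $C,c_0>0$ with the following property. Let $t\ge2$, $n\ge2^{Ct\log t}$ and $\varepsilon\le1/40$. Suppose that $\varepsilon\ge n^{-c_0}$, or that $n$ is a power of two and $\varepsilon\ge2^{-n^{1/3}}$. Then, for both notions of error,*
$$\Lambda-6\;\le\;D_{\rm A2A}\;\le\;D_{\rm PWR2}\;\le\;\Big(1+\frac{C\,t\log t}{\log n}\Big)\Lambda .\tag{2}$$

For constant or inverse-polynomial error in this range, the two sides differ by $O(t\log t)$ layers. The leading term is unchanged for all $t=o(\log n/\log\log n)$.

#### 2. Limits for arbitrary connectivity

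Write $\theta=2/5$. This is the fraction of the 15 nontrivial two-qubit Pauli operators that act on only one qubit. Appendix A shows that, for $t\ge2$, every layout with at most $s$ gates satisfies
$$\varepsilon_{\rm rel}\ge\frac n{15}\big(\theta^{2s/n}-3\cdot2^{-n}\big),\qquad \lambda\ge\theta^{2s/n}-\frac{3n}{4^n-1}.\tag{3}$$
It also shows that every layout of depth $D\le\sqrt n-1$ satisfies
$$20\,\varepsilon_{\rm add}+15\cdot2^{-n}\ge\min\{1,\sqrt n\,\theta^D/3\}.\tag{4}$$

In the range of the main result, $\varepsilon\ge n2^{-n}$ and $\Lambda\le\sqrt n-1$. Since $2s/n\le D$, Eq. (3) gives $n\theta^D\le18\varepsilon$, and Eq. (4) gives $\sqrt n\,\theta^D\le105\varepsilon$. As $(5/2)^6>105$, this proves the lower bound in Eq. (2).

#### 3. Convergence on the PWR2 graph

The upper bound requires that no moment decay more slowly than these single-site operators. We track the deviation from $H$ in a norm $\|\cdot\|_\nu$, defined in Appendix B. It is multiplicative under tensor products and controls both design errors without a dimension factor. Appendix C proves
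$$\|V_k-H\|\le\frac{\theta^k}{200},\qquad \|V_k-H\|_\nu\le\frac{2^{k/2}\theta^k}{200}.\tag{5}$$

The two halves in Eq. (1) are independent. To first order only one of them deviates from Haar, and each of its excited sites then meets an unexcited partner. A single-gate estimate, uniform in $t$, fixes the resulting decay. Appendix D shows that the squared errors of the cells add under the link layer, which completes the proof of Eq. (2).

## III. Applications

### A. Contraction of the full PWR2 block

The block of Ref. [5] has no seed and uses every PWR2 edge once. For $n=2^h$, each distance class below $n/2$ is split into two perfect matchings, so the depth is $2h-1$. Appendix E shows that, for increasing or decreasing order of the distances,
$$\lambda_{\rm PWR2}\le C_t\,n^{-\log_2(5/2)}\le C_t\,n^{-1.32},\tag{6}$$
where $C_t$ depends only on $t$.

For $t=2$, two brickwork layers on the NN ring have the eigenvalue $[\tfrac45\cos(\pi/n)]^4$ [14]. Hence $2h$ NN layers have $\lambda\ge n^{-1.29}$ for large $n$. The advantage observed in Ref. [5] therefore holds asymptotically, even at equal depth.

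### B. Anticoncentration

Let $\mathcal Z=2^n\,\mathbb E\sum_x|\langle x|U|0\rangle|^4$, and let $\mathcal Z_H$ be its Haar value. As in Ref. [12], the circuit starts with Haar-random single-qubit gates and anticoncentrates when $\mathcal Z\le2\mathcal Z_H$.

Appendix A proves the first bound of Eq. (3) for $\mathcal Z/\mathcal Z_H-1$, which is at most $\varepsilon_{\rm rel}$. Together with Eq. (2), this gives the least number of two-qubit gates over all layouts:
$$s_{\min}=\frac{n\ln n}{2\ln(5/2)}+O(n).\tag{7}$$
The NN brickwork needs $n\ln n/(2\ln(5/4))$ gates to leading order [12]. It is slower by the factor $\ln(5/2)/\ln(5/4)\approx4.1$.

### C. Local cost functions

Take a fixed layout that touches every qubit, and the costs $\mathcal C_i=\langle0|U^\dagger Z_iU|0\rangle$. Appendix A gives
$$\frac{\theta^D}{3}\le\frac1n\sum_i\operatorname{Var}\mathcal C_i\le\frac{5\varepsilon_{\rm rel}}n+2^{-n}.\tag{8}$$
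Lower bounds exponential in the depth are known [15]. For our relative-error designs at fixed $t$ and $\varepsilon$, both sides of Eq. (8) have order $1/n$. These designs thus form while local costs are still only polynomially concentrated.

## IV. Discussion and Outlook

For Haar-random two-qubit gates, the PWR2 graph forms designs as quickly as any connectivity allows, up to an additive constant at fixed order. At constant error the construction uses no distance beyond $O_t(n^{0.38})$.

The result is asymptotic. We have not optimized the constants, and the seed in the proof has at least 128 qubits even for $t=2$. The bounds concern random initialization and do not predict the success of an optimizer.

It remains open whether the seed can be dropped, as it can for the contraction factor in Eq. (6). We also do not determine the true $t$-dependence of the additive term, or whether layers of random perfect matchings attain the same prefactor.

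## Appendix A: Proof of the lower bounds

None of the three measures increases when copies are discarded, so we take $t=2$. Prepending Haar-random single-qubit gates does not increase them either. We treat a fixed layout. Each estimate on the Markov chain below can be averaged over a random layout.

### 1. Markov chain

We use the chain of Ref. [12]. Let $F_i$ swap the two copies of qubit $i$, and put $\hat F_S=\prod_{i\in S}2F_i$. A gate on $\{i,j\}$ fixes $1$ and $4F_iF_j$. It maps both $2F_i$ and $2F_j$ to $\tfrac45+\tfrac15\,4F_iF_j$.

For a Haar-random product input, the output state $\psi$ therefore satisfies
$$4^n\,\mathbb E\,\psi^{\otimes2}=\mathbb E\,\hat F_S .$$
Here $S$ initially contains each site independently with probability $1/3$. At a gate, both occupation bits copy the first input with probability $1/5$, copy the second with probability $1/5$, and otherwise become the AND of the inputs.

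Let $Y$ be the final size of $S$. The quantity $4^{|S|}$ is a martingale, so $\mathbb E4^Y=2^n$ and $\Pr(Y=n)\le2^{-n}$. A Haar-random state has the same representation, with $Y=n$ with probability $1/(2^n+1)$ and $Y=0$ otherwise.

Define a second chain by replacing AND with $0$, and start it at a density $p\le1/3$. Its final size obeys $Y'\le Y$ under the natural coupling. A gate replaces both mean occupations $a_i,a_j$ by $(a_i+a_j)/5$, so their new product is at least $\theta^2a_ia_j$. The arithmetic–geometric mean inequality gives
$$\mathbb EY'\ge p\,n\,\theta^{2s/n}.\tag{A1}$$

### 2. Relative error and contraction factor

We have $\mathcal Z=\mathbb E2^Y$ and $\mathcal Z_H=2/(1+2^{-n})$. Using $\mathbb E4^Y=2^n$,
$$\mathcal Z-\mathcal Z_H=\mathbb E\,\frac{(2^Y-1)(1-2^{Y-n})}{1+2^{-n}}\ge\frac25\,\mathbb E\big[Y\,\mathbf 1_{Y<n}\big].$$
Therefore
$$\varepsilon_{\rm rel}\ge\mathcal Z/\mathcal Z_H-1\ge(\mathbb EY-n2^{-n})/5.$$
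With Eq. (A1), this proves the first bound in Eq. (3). It also proves Eq. (8), because $\operatorname{Var}\mathcal C_i=\Pr(i\in S)$.

For $\lambda$, take $v=\sum_i(2F_i-1)$ and the inner product given by the normalized trace. Then
$$\|v\|^2=3n,\qquad\langle v,\hat F_S\rangle=3|S|,\qquad\|Hv\|^2=\frac{9n^2}{4^n-1}.$$
The second chain is additive in its initial set, and the derivation of Eq. (A1) also applies at $p=1$. Hence
$$\langle v,Mv\rangle=3\sum_i\mathbb E[\,Y\mid\text{start }\{i\}]\ge3n\theta^{2s/n}.$$
This gives the second bound in Eq. (3).

### 3. Additive error

Choose $p$ so that $\mu=\mathbb EY'$ equals $\min\{\sqrt n,\,n\theta^D/3\}$. This is possible by Eq. (A1).

The variable $Y'$ counts the *open paths*. These are the input-to-output paths that start at an occupied site and are copied by every gate they enter. Two open paths that share a gate coincide before that gate. Open paths with different origins therefore use disjoint gates, and such pairs contribute at most $\mu^2$ to $\mathbb EY'^2$.

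A second path with the same origin leaves the first at one of at most $D$ gates and afterwards avoids it. The probabilities $5^{-\text{length}}$ of its continuations sum to at most 1. Thus $\mathbb EY'^2\le\mu^2+(D+1)\mu$. Since $\min\{y,a\}\ge y-y^2/4a$ and $D+1\le\sqrt n$,
$$\mathbb E\min\{Y,\sqrt n\}\ge\mu/2.\tag{A2}$$

To detect $Y$, let $\zeta=e^{i\alpha}$ and $O_\zeta=[(4-\zeta)+2(\zeta-1)F]/3$. The expectation of $O_\zeta^{\otimes n}$ in $\mathbb E\psi^{\otimes2}$ is $\mathbb E\zeta^Y$. The eigenvalues of $O_\zeta$ are $(2+\zeta)/3$ and $2-\zeta$, so
$$\|O_\zeta^{\otimes n}\|\le(1+2\alpha^2)^{n/2}\le e\qquad\text{for }|\alpha|\le n^{-1/2}.$$
Hence $\mathbb Ee^{i\alpha Y}$ is within $e\,\varepsilon_{\rm add}$ of its Haar value. Now consider
$$\phi(y)=\int_0^1\big(1-\operatorname{Re}[(1+i)e^{iwy}]\big)\,dw=1+\frac{1-\cos y-\sin y}{y}.$$
For $0<y\le1$ we have $\phi(y)\ge(1-\cos y)/y$, and for $y\ge1$ we have $\phi(y)\ge2-\sqrt2$. So $\tfrac25\min\{1,y\}\le\phi(y)\le3$, and $\phi(0)=0$. It follows that
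$$\tfrac25\,\mathbb E\min\{1,Y/\sqrt n\}\le\mathbb E\,\phi(Y/\sqrt n)\le4\varepsilon_{\rm add}+3\cdot2^{-n}.$$
Together with Eq. (A2), this proves Eq. (4).

## Appendix B: Moment operators and permutation states

Set
$$T=t!,\qquad\kappa=4/5,\qquad\delta_\ell=T^2\kappa^{\ell/2},\qquad u=T2^{-\ell}.$$
Every register size $\ell$ below satisfies $\delta_\ell\le10^{-5}$. Operators on $t$ copies of a register form a Hilbert space under the normalized trace. Inequalities between maps on this space refer to the positive semidefinite order.

### 1. Permutation states

Each $\sigma\in S_t$ permutes the copies and defines a unit vector, which is a product over sites. On one site, $|\langle\sigma|\tau\rangle|\le1/2$ for $\sigma\ne\tau$. The projector $H$ has range $\operatorname{span}\{\sigma\}$, and we write $Q=1-H$.

Let $\Omega=\sum_\pi2^{-\ell|\pi|}\pi$, where $|\pi|$ is $t$ minus the number of cycles. This element is central in the group algebra, and $\|\Omega-1\|_\infty\le u$. The normalized trace of a group-algebra element $a$ is the identity coefficient of $a\Omega$. The vectors $\tilde\sigma=\Omega^{-1/2}\sigma$ are therefore an orthonormal basis of the range of $H$, with $\|\tilde\sigma-\sigma\|\le u$.

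The map $\tilde H=\sum_\sigma|\sigma\rangle\langle\sigma|$ acts on this range as multiplication by $\Omega$. Hence $\|H-\tilde H\|\le u$.

### 2. A norm for design errors

Define a linear map by $\nu(|X\rangle\langle Y|)=XY^\dagger$. It is positive and respects tensor products. For a map $\Delta$ on operator space, set
$$\|\Delta\|_\nu=\|\nu(\Delta^\dagger\Delta)\|_\infty^{1/2}.$$
This is a supremum of Hilbertian seminorms, so it obeys the triangle inequality. It is multiplicative under tensor products, and $\|G\Delta\|_\nu\le\|G\|\,\|\Delta\|_\nu$.

The normalized trace of $\nu(G)$ is $\operatorname{Tr}G$, so $\|\Delta\|\le\|\Delta\|_\nu$. Moreover,
$$\nu(|\sigma\rangle\langle\sigma|)=1,\qquad\nu(|\tilde\sigma\rangle\langle\tilde\sigma|)=\Omega^{-1},\qquad\nu(H)=T\Omega^{-1}.\tag{B1}$$

For a moment operator $M$ and $\Delta=M-H$, we claim that
$$\varepsilon_{\rm add}(M)\le\|\Delta\|_\nu,\qquad\varepsilon_{\rm rel}(M^\dagger M)\le\frac2T\|\Delta\|_\nu^2,\qquad\|\Delta\|_\nu^2\le2T\,\varepsilon_{\rm rel}(M)^2.\tag{B2}$$
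Related reductions for positive moment operators appear in Refs. [10,13].

To show the first bound, write $\Delta=\sum_a|X_a\rangle\langle Y_a|$ with $\{X_a\}$ an orthonormal basis. Then $\nu(\Delta^\dagger\Delta)=\sum_aY_aY_a^\dagger$. An operator $\sum_aX_a\otimes O_a$ of norm at most 1 satisfies $\sum_aO_a^\dagger O_a\le1$. Its image under $\Delta^\dagger\otimes\mathrm{id}$ is $\sum_aY_a\otimes O_a$, which has norm at most $\|\Delta\|_\nu$ by Cauchy–Schwarz.

For the other two, use the Choi map $J(|X\rangle\langle Y|)=X\otimes\bar Y$. The Choi matrix of any moment operator is supported on the projector $\Pi=T^{-1}\sum_\sigma\sigma\otimes\sigma$. Since $J(H)=T(\Omega^{-1/2}\otimes\Omega^{-1/2})\Pi$,
$$\frac{T}{1+u}\,\Pi\le J(H)\le\frac T{1-u}\,\Pi.$$

The map $M^\dagger M-H=\Delta^\dagger\Delta$ is positive semidefinite and preserves Hermiticity. It thus equals $\sum_a|Z_a\rangle\langle Z_a|$ with Hermitian $Z_a$. The inequality $\pm2Z\otimes\bar Z\le Z^2\otimes1+1\otimes\bar Z^2$ gives $\|J(\Delta^\dagger\Delta)\|_\infty\le\|\Delta\|_\nu^2$, which proves the second bound.

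Finally, $J(\Delta)^2\le\varepsilon_{\rm rel}(M)^2T^2(1-u)^{-2}\Pi$. Take the normalized partial trace over the first factor. The left side becomes the complex conjugate of $\nu(\Delta^\dagger\Delta)$, and $\Pi$ becomes $\Omega/T$. This proves the third bound.

### 3. One gate

Let $P$ be the moment operator of one gate. On a single site, define $p_\sigma=|\sigma\rangle\langle\sigma|$ and $\mathcal N_\sigma=(1\otimes\langle\sigma|)P(1\otimes|\sigma\rangle)$. Then $\mathcal N_\sigma\sigma=\sigma$, and for every $t$,
$$0\le\mathcal N_\sigma\le p_\sigma+\tfrac15(1-p_\sigma).\tag{B3}$$
The independence of this constant from $t$ goes back to Brown and Viola [16]. We include a short proof.

Left multiplication by $\sigma\otimes\sigma$ commutes with $P$, so we may take $\sigma$ to be the identity. A gate acts on the 15 nontrivial Pauli operators by an orthogonal matrix. Let $O$ be its $3\times3$ block on the first qubit. Schur orthogonality gives $\mathbb EO=0$ and $\mathbb EO^TO=\mathbb EOO^T=1/5$.

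On $\sigma^\perp$, the map $\mathcal N_\sigma=\mathbb E(1\oplus O)^{\otimes t}$ is a direct sum of blocks $\mathbb EO^{\otimes r}$ with $r\ge1$. The block with $r=1$ vanishes. For $r\ge2$, with subscripts denoting tensor factors,
$$|\langle x,\mathbb EO^{\otimes r}x\rangle|\le\mathbb E\,\|O_1^Tx\|\,\|O_2x\|\le\|x\|^2/5.$$
This proves Eq. (B3).

We need two consequences. First, for $\sigma\ne\tau$,
$$\|P(\tau\otimes\sigma)\|^2\le\tfrac15+\tfrac45\cdot\tfrac14=\tfrac25.\tag{B4}$$
Second, the range of $P$ is symmetric under exchange of the two sites. For a unit vector $x\perp\sigma$ this gives
$$P(x\otimes\sigma)=\mathcal N_\sigma x\otimes\sigma+\sigma\otimes\mathcal N_\sigma x+y,\qquad\|\mathcal N_\sigma x\|^2\le\tfrac1{25},\quad\|y\|^2\le\tfrac3{25},\tag{B5}$$
where $y\in\sigma^\perp\otimes\sigma^\perp$. The last bound holds because $\|y\|^2=\langle x,(\mathcal N_\sigma-2\mathcal N_\sigma^2)x\rangle$ and $w-2w^2$ increases on $[0,1/5]$.

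### 4. One layer

Let $L$ and $L'$ be layers that each perfectly match two $\ell$-qubit registers. Define
$$K_\sigma(z)=\bigotimes_{\rm sites}\big[p_\sigma+z(1-p_\sigma)\big],\qquad\iota_\sigma x=L(x\otimes\sigma),\qquad g(z)=\frac{2z+3z^2}{25}.$$
Write $K_\sigma=K_\sigma(1/5)$ on the first register, and $\hat K_\sigma=K_\sigma\otimes1$. For $\sigma\neq\tau$ and $0\le z\le1$,
$$\|K_\sigma^{1/2}K_\tau^{1/2}\|\le\kappa^\ell,\qquad\|\hat K_\sigma^{1/2}L'\hat K_\tau^{1/2}\|\le\kappa^\ell,\tag{B6}$$
$$\iota_\sigma\iota_\sigma^\dagger\le\hat K_\sigma,\qquad\iota_\sigma^\dagger K_\sigma(z)\,\iota_\sigma\le K_\sigma(g(z)),\tag{B7}$$
$$\|(L-H_{2\ell})(H\otimes H)\|\le2T\kappa^\ell.\tag{B8}$$
Here $H_{2\ell}$ is the Haar projector on both registers.

The operators in Eqs. (B6) and (B7) are tensor products, so it suffices to treat one site or one gate. If $a,a'\ge0$ and $a+a'\le8/5$, then
$$a^{1/2}a'a^{1/2}\le a(8/5-a)\le\kappa^2.$$
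Since $p_\sigma+p_\tau\le3/2$, this applies to $K_\sigma,K_\tau$ and to $P\hat K_\sigma P,P\hat K_\tau P$. It proves Eq. (B6).

By Eq. (B3), $\iota_\sigma\iota_\sigma^\dagger$ fixes $\sigma\otimes\sigma$ and is at most $1/5$ on its complement. It is therefore at most $\tfrac15+\tfrac45p_\sigma\otimes p_\sigma\le\hat K_\sigma$. The second part of Eq. (B7) follows from Eq. (B5).

For Eq. (B8), a unit vector $\sum c_{\sigma\tau}\,\sigma\otimes\tau$ has $\sum|c_{\sigma\tau}|\le T/(1-u)$. The projector $L-H_{2\ell}$ annihilates the terms with $\sigma=\tau$. By Eq. (B4), it maps each other $\sigma\otimes\tau$ to a vector of norm at most $(2/5)^{\ell/2}\le\kappa^\ell$.

## Appendix C: Proof of the butterfly bound

### 1. Choice of the seed

Let $m=O(t\log t)$ be a sufficiently large power of two with $\delta_m\le10^{-5}$. By Theorem 2 of Ref. [10], for large $m$ and $2\le t\le2^m$, the open NN brickwork reaches relative error $\varepsilon_0$ at depth $O(t+\log(m/\varepsilon_0))$.

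Take $\varepsilon_0=10^{-5}/\sqrt{2T}$. Then $b=O(t\log t)$, and Eq. (B2) gives
$$\|V_0-H\|\le\|V_0-H\|_\nu\le10^{-5}.$$
Using Ref. [6] for the seed would change only $b$, to a polynomial in $t$.

### 2. One-step estimate

We treat both norms at once. Let $\omega(G)=\|G\|$ with $c=1$, or $\omega(G)=\|\nu(G)\|_\infty$ with $c=2$. Write $|\Delta|=\omega(\Delta^\dagger\Delta)^{1/2}$. For positive $G_\sigma$,
$$\omega\Big(\sum_\sigma G_\sigma\otimes|\sigma\rangle\langle\sigma|\Big)\le\omega\Big(\sum_\sigma G_\sigma\Big).\tag{C1}$$
This follows from $|\sigma\rangle\langle\sigma|\le1$ when $c=1$, and from Eq. (B1) when $c=2$.

For $0<z\le1/5$, put $K_\sigma^\circ(z)=K_\sigma(z)-K_\sigma(0)$ and $W(z)=\sum_\sigma K_\sigma^\circ(z)$. Also put $W(1)=1$. We have $K_\sigma^\circ(z)\le5zK_\sigma^\circ(1/5)$.

For positive $G_\sigma$, the norm of $\sum_\sigma G_\sigma$ equals that of the block matrix $[G_\sigma^{1/2}G_\tau^{1/2}]$. Equation (B6) therefore gives
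$$\|W(z)\|\le5z\big(\tfrac15+T\kappa^\ell\big)\le2z.\tag{C2}$$

Define $\Delta_j=V_j-H$, $r_j=|\Delta_j|$ and $f_j(z)=|W(z)^{1/2}\Delta_j|$. Let $\ell=m2^j$ and suppose that $r_j\le1$. We claim that, for $z\in(0,1/5]\cup\{1\}$,
$$f_{j+1}(z)\le\sqrt{2c}\;f_j(g(z))+10\sqrt z\,(r_j^2+\delta_\ell).\tag{C3}$$

To show this, drop the index $j$ and expand Eq. (1):
$$\Delta_{j+1}=L(\Delta\otimes H)+L(H\otimes\Delta)+L(\Delta\otimes\Delta)+(L-H_{2\ell})(H\otimes H).$$
The third term has norm at most $r^2$. Since $|H|^2\le2T$, Eq. (B8) bounds the fourth by $4T^2\kappa^\ell\le\delta_\ell$. Replacing $H$ by $\tilde H$ changes each of the first two by at most $ru\sqrt{2T}\le\delta_\ell$. By Eq. (C2), these contributions to $f_{j+1}(z)$ total at most
$$\sqrt{2z}\,(r^2+3\delta_\ell).\tag{C4}$$

It remains to bound $X_1=W(z)^{1/2}L(\Delta\otimes\tilde H)$ and its mirror image $X_2$. We have
$$X_1^\dagger X_1=\sum_{\sigma,\tau}\Delta^\dagger\iota_\sigma^\dagger W(z)\,\iota_\tau\Delta\otimes|\sigma\rangle\langle\tau|.$$
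For $z\le1/5$, use $K_\pi^\circ(z)\le5z\hat K_\pi$. Equations (B6) and (B7) show that $\|\iota_\sigma^\dagger K_\pi^\circ(z)\iota_\tau\|\le5z\kappa^\ell$ unless $\sigma=\pi=\tau$. These cross terms form a block matrix of norm at most $5zT^2\kappa^\ell$. For $z=1$, the same bound covers the terms $\iota_\sigma^\dagger\iota_\tau$ with $\sigma\ne\tau$.

For the remaining diagonal terms, use Eq. (B7) and $\langle\sigma|\Delta=0$. This yields
$$X_1^\dagger X_1\le\sum_\sigma\Delta^\dagger\big[K_\sigma^\circ(g(z))+5zT^2\kappa^\ell\big]\Delta\otimes|\sigma\rangle\langle\sigma|.$$
By Eq. (C1), $|X_1|^2\le f_j(g(z))^2+5zT^3\kappa^\ell r^2$. Hence
$$|X_1|\le f_j(g(z))+2\sqrt z\,\delta_\ell,$$
and the same holds for $X_2$.

For $c=2$ we add $X_1$ and $X_2$ by the triangle inequality. For $c=1$ they act on the orthogonal subspaces $Q\otimes H$ and $H\otimes Q$. In both cases $|X_1+X_2|\le\sqrt{2c}\max_i|X_i|$. Adding Eq. (C4) proves Eq. (C3).

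### 3. Iteration

Let $z_0=1$ and $z_{i+1}=g(z_i)$. Then $z_i\le5^{-i}$, so
$$z_i=\Big(\frac2{25}\Big)^i\prod_{a<i}\Big(1+\frac32z_a\Big)\le4\Big(\frac2{25}\Big)^i.$$
Put $\rho=\theta\sqrt c$. If $r_j\le1$ for all $j<k$, iterating Eq. (C3) from $r_k=f_k(1)$ gives
$$r_k\le3\rho^kr_0+20\sum_{j<k}\rho^{k-1-j}\big(r_j^2+\delta_{m2^j}\big).$$

We have $\delta_{m2^j}\le10^{-5(j+1)}$ and $20/[\rho(1-\rho)]\le84$. Assume that $r_j\le\rho^j/200$ for $j<k$, which holds at $j=0$. Then
$$\rho^{-k}r_k\le3\cdot10^{-5}+\frac{84}{200^2}+10^{-3}<\frac1{200}.$$
This proves Eq. (5) by induction.

## Appendix D: Proof of the depth bound

### 1. Linking cells

Consider $N$ consecutive cells, each with at least $\ell$ qubits. Suppose that their circuits satisfy $\|M_i-H\|_\nu\le r_i$. Let $L$ be the link layer, with $\ell/2$ gates between neighboring cells, and let $A=L\bigotimes_iM_i$. If
$$y=\sum_{i=1}^N\big(4\delta_\ell+Tr_i^2\big)\le1,$$
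then
$$\|A-H_n\|_\nu^2\le2Ty.\tag{D1}$$

To show this, resolve the identity on each cell into the $T$ projectors $|\tilde\sigma\rangle\langle\tilde\sigma|$ and the projector $Q$, which we label $*$. A *wall* is a pair of neighboring cells with different permutation labels. Let $\Pi_i$ project onto a wall between cells $i$ and $i+1$. These projectors commute.

Let $L_i$ be the part of $L$ on bond $i$. For $\sigma\neq\tau$, Eq. (B4) gives
$$\|L_i(\tilde\sigma\otimes\tilde\tau)\|\le(2/5)^{\ell/4}+2u\le2\kappa^\ell.$$
Hence $\|L_i\Pi_i\|\le\gamma^2$, where $\gamma=(2T\kappa^\ell)^{1/2}$ satisfies $T\gamma\le\delta_\ell$.

Any set $I$ of bonds contains at least $|I|/2$ bonds on pairwise disjoint cells. Therefore $\|L\prod_{i\in I}\Pi_i\|^2\le\gamma^{2|I|}$.

Now define $\Xi=\prod_i[1-(1-\gamma)\Pi_i]$, which gives weight $\gamma$ to each wall. Expanding $\Xi^{-1}=\prod_i[1+(\gamma^{-1}-1)\Pi_i]$ gives $\|L\,\Xi^{-1}L\|\le(1+\gamma)^N$. Equivalently,
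$$L\le(1+\gamma)^N\,\Xi.$$

Conjugation by $M_i$ fixes $|\tilde\sigma\rangle\langle\tilde\sigma|$ and sends $Q$ to $(M_i-H)^\dagger(M_i-H)$. By Eq. (B1),
$$\|\nu(A^\dagger A)\|_\infty\le\Big(\frac{1+\gamma}{1-u}\Big)^N\sum_{\text{labelings}}\gamma^{\#\text{walls}}\prod_{i\text{ labeled }*}r_i^2.$$

To bound the sum, add one cell at a time, and count labelings that end in $*$ with multiplicity $T$. The first cell gives $T(1+r_1^2)$. Adding cell $i$ multiplies the total by at most $1+T\gamma+Tr_i^2$. Thus
$$\|\nu(A^\dagger A)\|_\infty\le T\exp\sum_i\big(3\delta_\ell+Tr_i^2\big).$$
Finally, $(A-H_n)^\dagger(A-H_n)=A^\dagger A-H_n$ and $\nu(H_n)\ge T(1-\delta_\ell)$. Subtracting, and using $e^w-1\le2w$ on $[0,1]$, proves Eq. (D1).

### 2. Choice of parameters

By Eqs. (B2) and (D1),
$$\varepsilon_{\rm rel}(A^\dagger A)\le4y,\qquad\varepsilon_{\rm add}(A)\le\sqrt{2Ty}.$$
It suffices to achieve $y\le\eta$, where $\eta=\varepsilon/4$ for relative error and $\eta=\varepsilon^2/2T$ for additive error.

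First let $n$ be a power of two, and put $k_{\max}=\log_2(n/m)$. Choose
$$k_*=\Big\lceil\tfrac12\log_{5/2}(Tn/\eta)\Big\rceil,\qquad R=\lceil k_*/k_{\max}\rceil,\qquad k=\lceil k_*/R\rceil\le k_{\max}.$$
Since $V_k^R-H=(V_k-H)^R$, Eq. (5) allows $r_i=2^{k/2}\theta^{Rk}/200$. With $N=n/(m2^k)$,
$$\sum_iTr_i^2\le Tn\,\theta^{2Rk}/4\le\eta/4.$$

If $R=1$ then $k=k_*$, and otherwise $k>k_{\max}/2$. In both cases $\ell=m2^k\ge n^{0.37}$. For $\varepsilon\ge2^{-n^{1/3}}$ and $n\ge2^{Ct\log t}$, this gives $4N\delta_\ell\le\eta/2$. Hence $y\le\eta$.

The depth of $A$ is at most $k_*+R(b+1)+1$, and $R=O(\Lambda/\log n)$. We have $k_*=\Lambda+O(t\log t)$ for additive error, and $2k_*=\Lambda+O(t\log t)$ for relative error. This proves the upper bound in Eq. (2) when $n$ is a power of two.

For general $n$ and $\varepsilon\ge n^{-c_0}$, take $k_{\max}=\lfloor c_0\log_2n\rfloor$ instead. Then $R=O(1/c_0)$ and $\ell$ is at least a fixed power of $n$, so the two estimates above still hold.

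The last cell now has between $\ell$ and $2\ell$ qubits. On it we run an NN brickwork with relative error $\sqrt{\eta/8T^2}$. By Eq. (B2), its term $Tr_N^2$ is at most $\eta/4$, so again $y\le\eta$. By the result of Ref. [10] quoted in Appendix C, its depth is $O(t\log t+c_0\log n)$. This is below $k_*$ when $c_0$ is small enough and $C$ is large enough, which completes the proof.

## Appendix E: Proof of the block bound

Reversing the order of the distances takes the adjoint, so we consider decreasing order. The gates at distances $d\ge2$ form two PWR2 blocks $B$ and $B'$, on the even and odd sites. On $n=2\ell$ qubits the block is therefore $L'L(B\otimes B')$, where $L$ and $L'$ are the two NN matchings.

Let $x_h$ be the largest value of $\lambda^2$ on $2^h$ qubits, over all choices of matchings. Then $x_h<1$. Indeed, a vector whose norm is preserved by every gate projector is invariant under all the gates, and hence lies in the range of $H$.

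Take $\ell$ large. We first claim that
$$\|L'\iota_\sigma v\|^2\le\tfrac{48}{625}\,\|v\|^2\qquad\text{for }v\perp\sigma.\tag{E1}$$
Call a site *excited* if it lies in $\sigma^\perp$. On the part of $v$ with at least two excited sites, Eq. (B3) multiplies the squared norm by at most $25/625$.

For the part with one excited site, let $v_i$ be the excitation entering gate $i$ of $L$, and apply Eq. (B5). Gate $i$ of $L'$ receives one wire from each of gates $i$ and $i+1$ of $L$. The terms that excite one gate of $L'$ have total squared norm at most
$$\tfrac15\sum_i\|\mathcal N_\sigma v_i+\mathcal N_\sigma v_{i+1}\|^2\le\tfrac{20}{625}\sum_i\|v_i\|^2.$$
Each two-site term excites its own pair of gates of $L'$, and contributes at most $\tfrac1{25}\cdot\tfrac3{25}\|v_i\|^2$. All these outputs are orthogonal, so the factor for one excited site is $23/625$. Cauchy–Schwarz over the two parts of $v$ proves Eq. (E1).

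Let $\Gamma=L'L-H_{2\ell}$, a contraction. Equations (B6) and (B7) give $\|\iota_\sigma^\dagger L'\iota_\tau\|\le\kappa^\ell$ for $\sigma\ne\tau$. Therefore
$$\|\Gamma(Q\otimes H)\|^2\le\frac{48/625+T\kappa^\ell}{1-u}\le0.0775,$$
and the same holds for $H\otimes Q$. Equation (B8) gives $\|\Gamma(H\otimes H)\|\le\delta_\ell$.

Now let $\ell=2^h$ and $x=x_h$. Both $BB^\dagger$ and $B'B'^\dagger$ are at most $H+xQ$. For a unit vector $w$, the vector $\Gamma^\dagger w$ has squared norm at most $\delta_\ell^2$ in $H\otimes H$, at most $0.155$ in the two mixed sectors together, and at most 1 in total. Hence
$$x_{h+1}\le x^2+0.155\,x(1-x)+\delta_\ell^2(1-x^2).$$

While $x_h\ge0.004$, this gives $1-x_{h+1}\ge1.003\,(1-x_h)$. So $x_h<0.004$ at some $h$ depending only on $t$. From then on $x_h$ stays below $0.004$, and
$$x_{h+1}\le0.159\,x_h+\delta_{2^h}^2.$$
The last term decays doubly exponentially and $0.159<\theta^2$. Thus $x_h\le C_t^2\,\theta^{2h}$, which is Eq. (6).
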